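\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PR}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\operatorname{pl}}
\newcommand{\bigrho}{(1-1/q)(1-\eps)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{An elementary proof of the list decodability\\ of random linear codes with large error rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wootters showed in 2013 that a random linear code over $\F_q$ of rate $\Omega(\eps^2/\log q)$ is, with probability $1-o(1)$, list decodable up to radius $\bigrho$ with lists of size $O(1/\eps^2)$. Her proof embeds the code in a complex vector space and applies symmetrization, comparison and contraction principles. We prove the same theorem with a Chernoff bound and a union bound. The idea is to take a list of messages apart one basis at a time. Deleting a basis of size $r$ changes the list's best agreement in a coordinate by a random amount of variance $O(r)$, which is just small enough for a union bound over the lists of rank $r$. The proof is self-contained and treats all fields at once. It gives explicit absolute constants and an exponentially small failure probability.
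\end{abstract}

\section{Introduction}

An error correcting code $\mathcal{C}\subseteq\F_q^n$ should contain many words, but few in any one place. List decoding, which goes back to Elias~\cite{Eli57} and Wozencraft~\cite{Woz58}, makes the second demand precise: $\mathcal{C}$ is \emph{$(\rho,L)$-list decodable} if no Hamming ball of relative radius $\rho$ holds more than $L$ codewords. The first demand is measured by the \emph{rate} $\log_q|\mathcal{C}|/n$.

When the codewords are chosen independently, list decodability follows from a Chernoff bound and a union bound. In a \emph{random linear code}, that is, a uniformly random subspace of a given dimension, the codewords in a list may satisfy many linear relations, and this argument breaks down. In this note we repair it for large error rates $\rho=\bigrho$. The result is a short proof of the main theorem of Wootters~\cite{Woo13}.

\subsection{Related Work}

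For fixed $q$ and radius $\bigrho$, the best possible rate has order $\eps^2$, by the list decoding capacity theorem, and the best possible list size has order $1/\eps^2$~\cite{GV10}. Zyablov and Pinsker~\cite{ZP81} showed that random linear codes reach this rate with exponentially larger lists. Guruswami, H{\aa}stad and Kopparty~\cite{GHK11} obtained lists of size $C_{\rho,q}/\gamma$ at rate $\gamma$ below capacity, but their constant blows up as $\rho\to1-1/q$. Cheraghchi, Guruswami and Velingker~\cite{CGV13} used the Restricted Isometry Property to get list size $O(1/\eps^2)$ at rate $\Omega\big(\eps^2/(\log^3(q/\eps)\log q)\big)$, with constant probability. Wootters~\cite{Woo13} removed the factor $\log^3(q/\eps)$ and raised the probability to $1-o(1)$. Rudra and Wootters~\cite{RW14} improved the rate over large fields by a chaining argument, at the cost of factors of $\log(1/\eps)$. As recently as August 2026, Guruswami, Li and Singhal~\cite{GLS26} remarked that the $q$-ary theorem was known only through high dimensional probability.

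Two other methods give sharper results in part of the range. For $q=2$, there is the potential function argument of Li and Wootters~\cite{LW21}, which builds on~\cite{GHSZ02}. It is elementary, but specific to the binary field. For general $q$, Kumar and Mon~\cite{KM26} recently developed a polynomial method that gives lists of size $O(q/\gamma)$ at every radius. Yuan and Zhu~\cite{YZ26} combine that method with a threshold theorem of Rossman. When $\eps\le 1/q$, their bound yields list size $O(1/\eps^2)$ at a constant fraction of capacity. For fixed $\eps$, however, both of these bounds grow with $q$, while the list size in~\cite{Woo13} does not. Finally, Silas~\cite{Sil26} and Yuan and Zhu~\cite{YZ26} determine the list size up to an additive constant, but this constant depends on $\rho$ and $q$.

\subsection{Our contributions}

We give a new proof of the following explicit form of~\cite[Theorem 2]{Woo13}.

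\begin{theorem}\label{thm:main}
Let $q$ be a prime power, let $0<\eps\le1$, and let $n\ge 2(101/\eps^2)^2\ln q$. A random linear code $\mathcal{C}\subseteq\F_q^n$ of any rate
\[ R\le\frac{\eps^2}{202\ln q} \]
is $\big(\bigrho,\,100/\eps^2\big)$-list decodable with probability at least $1-4e^{-\eps^2n/101}$.
\end{theorem}

Taking the largest dimension allowed gives Wootters's statement. The proof uses Markov's inequality, Cauchy--Schwarz and the convexity of $e^u-1-u$. It needs no simplex encoding, symmetrization, comparison or contraction principle, Gaussian estimate, or polynomial method, and it relies on none of the results cited above.

\subsection{Our approach}

We begin as Wootters does. For a set $\Lambda$ of $L\approx 1/\eps^2$ messages, consider the largest total agreement that their encodings have with a received word. In the language of~\cite{RW14}, this is a sum of $n$ independent \emph{pluralities}, one for each coordinate. Its mean is easy to bound. The difficulty is to bound its deviation from the mean for every $\Lambda$ at once.

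A single tail bound cannot serve all sets. There are $e^{\Theta(n)}$ of them, and if $\Lambda$ is a subspace, then with probability about $L^{-\eps n}$ all of its encodings vanish on the first $\eps n$ coordinates. For small $\eps$, this probability is far too large.

We therefore compare $\Lambda$ only with $\Lambda\setminus B$, where $B\subseteq\Lambda$ is a basis for the span of $\Lambda$. Let $r=|B|$. The encodings of $B$ are independent, so deleting $B$ changes each plurality by an amount of variance $O(r)$, whatever relations hold in the rest of $\Lambda$. Hence the deviation changes by $O(\eps rn)$, except with probability $e^{-\Omega(\eps^2rn)}$. A code of dimension $k$ has only about $q^{kr}$ lists of rank $r$. Both exponents are proportional to $r$, so the union bound succeeds for all ranks once $k\ln q$ is a small multiple of $\eps^2n$. We now delete bases repeatedly. Their sizes add up to at most $L$, so the total deviation is $O(\eps Ln)$.

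Several of these ingredients have a history. Passing to a linearly independent subset of a list is the idea of~\cite{ZP81}, and a greedily chosen basis is used in~\cite{GLS26}. Union bounds organized by rank appear in~\cite{GHK11,RW18,MRRSW20}. Closest to our argument is~\cite{RW14}, which follows pluralities along a chain of shrinking sublists obtained by random halving. What is new here, to our knowledge, is the chain obtained by deleting bases, together with the estimate for one step of it (Lemma~\ref{lem:step}).

\subsection{Organization}

Section~\ref{sec:setup} sets up notation, and Section~\ref{sec:sufficient} reduces list decodability to a bound on pluralities. Section~\ref{sec:proof} proves that bound and deduces Theorem~\ref{thm:main}.

\section{Definitions and Preliminaries}\label{sec:setup}

Let $G\in\F_q^{k\times n}$, with $k<n$, have independent uniform columns $t_1,\dots,t_n\in\F_q^k$. A message $x\in\F_q^k$ is encoded as $xG=(\ip{x}{t_1},\dots,\ip{x}{t_n})$, where $\ip{x}{t}$ is the usual dot product. A nonzero message is sent to zero with probability $q^{-n}$, so $G$ has rank $k$ with probability at least $1-q^{k-n}\ge1/2$. Conditioned on this event, the row space of $G$ is a random linear code of rate $k/n$. The conditioning at most doubles the probability of any event, so we may work with $G$.

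Throughout, $t$ is a uniformly random vector in $\F_q^k$, and the \emph{rank} of a set of messages is the dimension of its span. If $x_1,\dots,x_r$ are linearly independent, then the symbols $\ip{x_1}{t},\dots,\ip{x_r}{t}$ are independent and uniform, because the linear map taking $t$ to this tuple is onto.

\begin{definition}
For $\Lambda\subseteq\F_q^k$ and $\beta\in\F_q$, let
\[ N_\Lambda(t,\beta)=\big|\{x\in\Lambda:\ip{x}{t}=\beta\}\big|
\qquad\text{and}\qquad
\pl_\Lambda(t)=\max_{\beta\in\F_q}N_\Lambda(t,\beta). \]
We call $\pl_\Lambda(t)$ the \emph{plurality} of $\Lambda$ at $t$.
\end{definition}

We will use the inequalities
\begin{equation}\label{eq:exp}
1+u\le e^u\quad(u\in\mathbb{R}),\qquad\qquad e^u\le1+u+u^2\quad(|u|\le1).
\end{equation}

\section{A sufficient condition for list decodability}\label{sec:sufficient}

As in~\cite{CGV13,Woo13,RW14}, it is enough to control the total agreement of a list with a received word.

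\begin{lemma}\label{lem:sufficient}
Suppose that $G$ has rank $k$, and that every $\Lambda\subseteq\F_q^k$ of size $L$ satisfies
\begin{equation}\label{eq:goal}
\sum_{i=1}^n\pl_\Lambda(t_i)<nL\left(\frac1q+\frac\eps2\right).
\end{equation}
Then the row space of $G$ is $\big(\bigrho,L-1\big)$-list decodable.
\end{lemma}

\begin{proof}
Otherwise there are a word $w$ and a set $\Lambda$ of $L$ messages whose encodings each agree with $w$ in at least a fraction $1-\bigrho\ge 1/q+\eps/2$ of the coordinates. The total number of agreements is $\sum_iN_\Lambda(t_i,w_i)\le\sum_i\pl_\Lambda(t_i)$, which contradicts~\eqref{eq:goal}.
\end{proof}

\section{Random linear codes are list decodable}\label{sec:proof}

Fix an integer $L\ge1$. For any set $\Lambda$ of messages, define its \emph{deviation} $D(\Lambda)$ by
\begin{equation}\label{eq:decomp}
\sum_{i=1}^n\pl_\Lambda(t_i)=n\,\EE\pl_\Lambda(t)+D(\Lambda).
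\end{equation}
The first term on the right is handled by the second moment computation of~\cite{Woo13}, which we phrase as a count of collisions.

\begin{lemma}\label{lem:mean}
If $|\Lambda|=L$, then $\EE\pl_\Lambda(t)\le L/q+\sqrt L$.
\end{lemma}

\begin{proof}
The sum $\sum_\beta N_\Lambda(t,\beta)^2$ counts the pairs $(x,y)\in\Lambda^2$ with $\ip{x-y}{t}=0$, so its mean is $L+L(L-1)/q$. Since $\sum_\beta N_\Lambda(t,\beta)=L$,
\[ \EE\Big(\pl_\Lambda(t)-\frac Lq\Big)^2\le\EE\sum_\beta\Big(N_\Lambda(t,\beta)-\frac Lq\Big)^2=L+\frac{L(L-1)}q-\frac{L^2}q\le L. \]
The claim follows by Cauchy--Schwarz.
\end{proof}

The next lemma bounds the second term. It covers smaller sets too, so that we can argue by induction.

\begin{lemma}\label{lem:deviation}
Suppose that $(k+L)\ln q\le n/L$. With probability at least $1-2e^{-n/L}$, every $\Lambda\subseteq\F_q^k$ of size at most $L$ satisfies
\[ D(\Lambda)\le\frac{4n|\Lambda|}{\sqrt L}. \]
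\end{lemma}

To prove it, we need to know how the plurality changes when independent messages are deleted.

\begin{lemma}\label{lem:step}
Let $B\subseteq\Lambda\subseteq\F_q^k$, where $B$ is linearly independent and has size $r\le L$. Then $X=\pl_\Lambda(t)-\pl_{\Lambda\setminus B}(t)$ satisfies
\[ \EE\, e^{(X-\EE X)/\sqrt L}\le e^{2r/L}. \]
\end{lemma}

\begin{proof}
Put
\[ Z=\frac{X-r/q}{\sqrt L}\qquad\text{and}\qquad Z_\beta=\frac{N_B(t,\beta)-r/q}{\sqrt L}. \]
Since $N_\Lambda=N_{\Lambda\setminus B}+N_B$, we have $\min_\beta N_B(t,\beta)\le X\le\max_\beta N_B(t,\beta)$. Thus $Z$ lies between the smallest and the largest $Z_\beta$. The function $h(u)=e^u-1-u$ is convex and nonnegative, so
\begin{equation}\label{eq:sandwich}
h(Z)\le\max_\beta h(Z_\beta)\le\sum_\beta h(Z_\beta).
\end{equation}
Because $B$ is linearly independent, each $Z_\beta$ is a sum of $r$ independent variables with mean zero, absolute value at most $1$, and variance at most $1/(qL)$. By~\eqref{eq:exp} and $r\le L$,
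\[ \EE h(Z_\beta)=\EE e^{Z_\beta}-1\le\Big(1+\frac1{qL}\Big)^r-1\le e^{r/(qL)}-1\le\frac{2r}{qL}. \]
Summing over the $q$ values of $\beta$ in~\eqref{eq:sandwich} gives $\EE h(Z)\le2r/L$. Therefore
\[ \EE e^Z=1+\EE Z+\EE h(Z)\le e^{\EE Z+2r/L}. \]
This is the claim, since $Z-\EE Z=(X-\EE X)/\sqrt L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deviation}]
Before drawing $G$, choose for each set $\Lambda$ of size at most $L$ and rank $r\ge1$ a basis $B\subseteq\Lambda$ of its span. Call $\Lambda$ \emph{bad} if
\[ D(\Lambda)-D(\Lambda\setminus B)>\frac{4nr}{\sqrt L}. \]
The left side is a sum of $n$ independent copies of the variable $X-\EE X$ from Lemma~\ref{lem:step}. Dividing by $\sqrt L$, exponentiating and applying Markov's inequality, we get
\[ \PR{\Lambda\text{ is bad}}\le e^{2rn/L}\,e^{-4rn/L}=e^{-2rn/L}. \]
A set of rank $r$ and size at most $L$ can be specified by giving $r$ vectors that span it, and then listing $L$ elements of their span, with repetition allowed. So there are at most $q^{kr}q^{rL}\le e^{rn/L}$ such sets. Since $e^{n/L}\ge q\ge2$,
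\[ \PR{\text{some set is bad}}\le\sum_{r\ge1}e^{-rn/L}\le2e^{-n/L}. \]

Suppose that no set is bad, and induct on $|\Lambda|$. The sets of rank zero, $\emptyset$ and $\{0\}$, have constant plurality and hence deviation zero. Any other set $\Lambda$ of size at most $L$ has a nonempty chosen basis $B$, and
\[ D(\Lambda)\le D(\Lambda\setminus B)+\frac{4n|B|}{\sqrt L}\le\frac{4n|\Lambda\setminus B|}{\sqrt L}+\frac{4n|B|}{\sqrt L}=\frac{4n|\Lambda|}{\sqrt L}.\qedhere \]
\end{proof}

It remains to choose $L$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=Rn$ and $L=\lfloor100/\eps^2\rfloor+1\le101/\eps^2$. The hypothesis on $R$ gives $k\ln q\le n/(2L)$, and the hypothesis on $n$ gives $L\ln q\le n/(2L)$. So Lemma~\ref{lem:deviation} applies. Together with Lemma~\ref{lem:mean} and~\eqref{eq:decomp}, it shows that, except with probability $2e^{-n/L}$, every set $\Lambda$ of $L$ messages has
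\[ \sum_{i=1}^n\pl_\Lambda(t_i)\le n\Big(\frac Lq+\sqrt L\Big)+4n\sqrt L=nL\Big(\frac1q+\frac5{\sqrt L}\Big)<nL\Big(\frac1q+\frac\eps2\Big). \]
After we condition on $G$ having rank $k$, the failure probability is at most $4e^{-n/L}\le4e^{-\eps^2n/101}$. Since $L-1\le100/\eps^2$, Lemma~\ref{lem:sufficient} completes the proof.
\end{proof}

\section{Conclusion}

A Chernoff bound and a union bound suffice for Wootters's theorem, provided they are applied to the effect of deleting one basis from a list. Like the original proof, ours bounds the total agreement of a list, so it also gives the stronger average-radius form of list decodability. The original method remains more general in one respect: it extends to random puncturings of any code with good average distance~\cite[Section 5]{Woo13}. We do not reprove that extension, since Lemma~\ref{lem:step} uses the fact that linearly independent messages have independent encodings. It would be interesting to find a substitute for rank in that setting.

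\begin{thebibliography}{MRRSW20}

\bibitem[CGV13]{CGV13}
M.~Cheraghchi, V.~Guruswami, and A.~Velingker.
Restricted isometry of Fourier matrices and list decodability of random linear codes.
\emph{SIAM J. Comput.}, 42(5), 2013.

\bibitem[Eli57]{Eli57}
P.~Elias.
List decoding for noisy channels.
Technical Report 335, Research Laboratory of Electronics, MIT, 1957.

\bibitem[GHK11]{GHK11}
V.~Guruswami, J.~H{\aa}stad, and S.~Kopparty.
On the list-decodability of random linear codes.
\emph{IEEE Trans. Inform. Theory}, 57(2), 2011.

\bibitem[GHSZ02]{GHSZ02}
V.~Guruswami, J.~H{\aa}stad, M.~Sudan, and D.~Zuckerman.
Combinatorial bounds for list decoding.
\emph{IEEE Trans. Inform. Theory}, 48(5), 2002.

\bibitem[GLS26]{GLS26}
V.~Guruswami, S.~Li, and M.~Singhal.
Average-radius list-decodability of random linear codes.
arXiv:2608.22663, 2026.

\bibitem[GV10]{GV10}
V.~Guruswami and S.~Vadhan.
A lower bound on list size for list decoding.
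\emph{IEEE Trans. Inform. Theory}, 56(11), 2010.

\bibitem[KM26]{KM26}
Kumar and Mon.
Preprint, 2026. Cited as described in~\cite{Sil26} and~\cite{YZ26}.

\bibitem[LW21]{LW21}
R.~Li and M.~Wootters.
Improved list-decodability of random linear binary codes.
\emph{IEEE Trans. Inform. Theory}, 67(3), 2021.

\bibitem[MRRSW20]{MRRSW20}
J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas, and M.~Wootters.
LDPC codes achieve list decoding capacity.
In \emph{FOCS}, 2020.

\bibitem[RW14]{RW14}
A.~Rudra and M.~Wootters.
Every list-decodable code for high noise has abundant near-optimal rate puncturings.
In \emph{STOC}, 2014. arXiv:1310.1891.

\bibitem[RW18]{RW18}
A.~Rudra and M.~Wootters.
Average-radius list-recoverability of random linear codes.
In \emph{SODA}, 2018. arXiv:1704.02420.

\bibitem[Sil26]{Sil26}
S.~Silas.
The list size of random linear and LDPC codes at capacity.
arXiv:2609.06570, 2026.

\bibitem[Woo13]{Woo13}
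M.~Wootters.
On the list decodability of random linear codes with large error rates.
In \emph{STOC}, pages 853--860, 2013. arXiv:1302.2261.

\bibitem[Woz58]{Woz58}
J.~M. Wozencraft.
List decoding.
\emph{Quarterly Progress Report, Research Laboratory of Electronics, MIT}, 48:90--95, 1958.

\bibitem[YZ26]{YZ26}
C.~Yuan and R.~Zhu.
List size bounds for random linear codes: list decoding and average radius list decoding.
arXiv:2609.01070, 2026.

\bibitem[ZP81]{ZP81}
V.~V. Zyablov and M.~S. Pinsker.
List cascade decoding.
\emph{Problemy Peredachi Informatsii}, 17(4), 1981.

\end{thebibliography}
\end{document}
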